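\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\X{\mathbb X}
\def\A{\mathbb A}
\def\N{\mathbb N}
\def\QSym{\mathit{QSym}}
\def\Sym{\mathbf{Sym}}
\def\des{\operatorname{des}}

\title{Super quasi-symmetric functions of arbitrary posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aval, F\'eray, Novelli and Thibon proved that the generating series of $P$-partitions of a ranked poset, evaluated on a certain virtual alphabet, is up to sign a positive series in two alphabets. We remove the rank hypothesis: for a suitable definition of the two series, the identity holds for every finite poset and every bicoloring whose minimal elements are white. We then find its limits. Positivity fails for general labeled posets, and ours form the largest class, closed under order ideals and duplication of maximal elements, in which it holds. Moreover, no map at all recovers the original two-alphabet series of non-ranked posets, or a three-alphabet series of ranked ones. As an application, we obtain signed multiplicity-free expansions in the noncommutative Luoto basis.
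\end{abstract}

\section{Introduction}

Let $P$ be a finite nonempty poset whose ground set $V$ is split into a set $V_0$ of \emph{white} elements and a set $V_1$ of \emph{black} elements. Aval, F\'eray, Novelli and Thibon \cite{AFNT} study the series
\[
F^\circ_P=\sum_r\prod_{v\in V}x_{r(v)},\qquad
N^\circ_P=\sum_r\prod_{v\in V_0}p_{r(v)}\prod_{v\in V_1}q_{r(v)} .
\]
Here $r$ runs over the order-preserving maps from $P$ to $\N=\{1,2,\dots\}$ such that $r(u)<r(v)$ whenever $u<_Pv$ and $u$ is black. Their posets are \emph{colored by height}: $v$ is white when the longest chain ending at $v$ has an even number of steps. They are also \emph{ranked}: each covering relation raises the height by one.

Merge the two alphabets by setting $y_{2i-1}=p_i$ and $y_{2i}=q_i$. For $m\ge0$, define the virtual alphabet
\begin{equation}\label{eq:X}
\X_m=\ominus(x_1)\oplus(x_2)\ominus\cdots\ominus(x_{2m+1}),
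\qquad x_j=y_j+y_{j+1}+\dots+y_{2m+1}.
\end{equation}
The $x_j$ and the $y_j$ are the interlacing and the multirectangular coordinates of a non-centered Young diagram. The main theorem of \cite{AFNT} states that, for ranked $P$, the polynomial $(-1)^{|V_0|}F^\circ_P(\X_m)$ is the restriction of $N^\circ_P$ to $y_1,\dots,y_{2m+1}$.

We extend this to all posets. Call $P$ \emph{bicolored} if its minimal elements are white; the other colors are arbitrary. Set
\begin{equation}\label{eq:FN}
F_P=\sum_r\prod_{v\in V}x_{r(v)},\qquad N_P=\sum_\tau\prod_{v\in V}y_{\tau(v)} .
\end{equation}
The first sum runs over the order-preserving maps $r:P\to\N$ such that $r(u)<r(v)$ whenever $u<_Pv$ and $v$ is white. The second runs over all maps $\tau:V\to\N$, monotone or not, such that for every $v$
\begin{equation}\label{eq:parity}
\bar\tau(v):=\min_{w\ge_Pv}\tau(w)\quad\text{is odd if $v$ is white, and even if $v$ is black.}
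\end{equation}

\begin{theorem}\label{thm:main}
For every bicolored poset $P$ and every $m\ge0$,
\[
N_P(y_1,\dots,y_{2m+1},0,0,\dots)=(-1)^{|V_0|}F_P(\X_m).
\]
\end{theorem}

For ranked posets $F_P=F_P^\circ$ and $N_P=N_P^\circ$ (Remark~\ref{rem:ranked}), so this contains the theorem of \cite{AFNT}. It also covers the series of all order-preserving maps of any poset ($V_0=\min P$), that of its strictly order-preserving maps ($V_0=V$), and all fundamental quasi-symmetric functions ($P$ a chain).

One would like the same positivity for every labeled poset in the sense of Stanley \cite{Sta}, where each covering relation is weak or strict. This is false, and the obstruction can be identified. Call an element \emph{mixed} if it has both a weak and a strict lower cover. Bicolored posets are exactly the labeled posets without mixed elements (Section~\ref{sec:labeled}). For $v\in P$ and $k\ge1$, let $P_{v,k}$ consist of the elements strictly below $v$, together with $k$ pairwise incomparable copies of $v$.

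\begin{theorem}\label{thm:labeled}
Let $P$ be a labeled poset, with generating series $F_P$. Regard each linear extension $\pi$ of $P$ as a labeled chain, hence as a bicolored poset. Then
\begin{equation}\label{eq:general}
F_P(\X_m)=\sum_\pi(-1)^{1+\des(\pi)}N_\pi(y_1,\dots,y_{2m+1},0,0,\dots).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ has no mixed element;
\item[(ii)] for all $v,k,m$, the nonzero coefficients of $F_{P_{v,k}}(\X_m)$, as a polynomial in the $y_j$, have the same sign;
\item[(iii)] for all $v,k,m$, this polynomial does not take both signs at positive integer points.
\end{enumerate}
\end{theorem}

Ranked posets are closed under taking order ideals and duplicating a maximal element. By Theorem~\ref{thm:labeled}, bicolored posets form the largest class of labeled posets with these two closure properties in which $F_P(\X_m)$ is positive up to sign.

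Two other extensions of \cite{AFNT} suggest themselves: keeping the series $N^\circ_P$ for non-ranked posets, and using more alphabets. Both are impossible, even with nonlinear maps.

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item[(a)] Let $P$ be any poset, with any coloring. There exists $G\in\QSym$ such that $G(\X_m)=N_P^\circ(y_1,\dots,y_{2m+1},0,\dots)$ for all $m$ if and only if all minimal elements are white and every covering relation joins two different colors.
\item[(b)] There are two posets on $10$ elements, colored by height, with the same $F^\circ$ and different $N^\circ$.
\item[(c)] There are two ranked posets on $11$ elements, with heights $0,1,2$, that have the same $F^\circ$ but different series when each height receives its own alphabet.
\end{enumerate}
\end{theorem}

The proof in \cite{AFNT} shows that $N^\circ_P$ solves a system of functional equations. We proceed differently: each coefficient of $F_P(\X_m)$ is a signed count of enriched $P$-partitions, which we evaluate one element at a time. This is done in Section~\ref{sec:proof}. Section~\ref{sec:limits} proves Theorems~\ref{thm:labeled} and~\ref{thm:limits}.

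Since the argument treats each coefficient separately, it also works with noncommuting variables. In Section~\ref{sec:NC} we deduce an explicit expansion for every bicolored poset in the basis of Luoto \cite{Luo}, as lifted in \cite{AFNT}.

The closest earlier results are those of \cite{AFNT} and its long version \cite{Long}. Nonnegative expansions in the Luoto basis were obtained in \cite{Luo,Fer} for bipartite posets and in \cite{AFNT} for ranked ones. Positive and signed expansions of $F_P$ in a different basis, the quasi-symmetric power sums, are given in \cite{AS,LW}.

\section{Definitions and notations}

\subsection{Labeled posets}\label{sec:labeled}

A \emph{labeled poset} is a finite poset $P$ with an injective map $\omega:V\to\mathbb R$. A covering relation $u\lessdot v$ is \emph{weak} if $\omega(u)<\omega(v)$ and \emph{strict} otherwise. A \emph{$P$-partition} is an order-preserving map $r:P\to\N$ with $r(u)<r(v)$ on strict covers. The generating series $F_P$ of $P$-partitions is quasi-symmetric \cite{Ges}. When we duplicate an element, the copies receive labels very close to the original one, so that covers keep their types.

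Color a non-mixed element black if it has a weak lower cover, and white otherwise. If $P$ has no mixed element, it becomes a bicolored poset, and $F_P$ agrees with \eqref{eq:FN}. Conversely, let $v_1,\dots,v_n$ be a linear extension of a bicolored poset. Put $\omega(v_i)=-i$ if $v_i$ is white and $\omega(v_i)=i$ if $v_i$ is black. Then a cover is strict exactly when its top is white.

An \emph{enriched $P$-partition} is an order-preserving map $\phi:P\to\N$ such that, on a cover $u\lessdot v$, the equality $\phi(u)=\phi(v)$ occurs only at an even value if the cover is weak, and only at an odd value if it is strict. This is Stembridge's notion \cite{Ste}, with his alphabet $-1,1,-2,2,\dots$ renamed $1,2,3,4,\dots$. We write $|\phi|=\sum_v\phi(v)$.

We use the fundamental lemma of the theory: the set of $P$-partitions is the disjoint union of the sets of $\pi$-partitions, where $\pi$ runs over the linear extensions of $P$ \cite{Sta}. The same holds for enriched $P$-partitions \cite{Ste}.

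\subsection{Quasi-symmetric functions and Hopf algebra calculus}

Let $\Sym$ be the free associative algebra on $S_1,S_2,\dots$. Put $S_0=1$, $\sigma_x=\sum_{d\ge0}S_dx^d$, and $S^I=S_{i_1}\cdots S_{i_r}$ for a composition $I$. Pair $\QSym$ with $\Sym$ by $\langle M_I,S^J\rangle=\delta_{IJ}$, where $M_I$ is the monomial basis. As in \cite{AFNT}, evaluation on $\X_m$ is the linear map
\begin{equation}\label{eq:eval}
G(\X_m)=\bigl\langle G,\ \sigma_{x_1}^{-1}\sigma_{x_2}\sigma_{x_3}^{-1}\cdots\sigma_{x_{2m+1}}^{-1}\bigr\rangle .
\end{equation}

\section{Generating functions of enriched $P$-partitions}\label{sec:proof}

We first illustrate the definition of $N_P$.

\begin{example}
Let $P$ be the non-ranked poset with covers $a\lessdot b\lessdot v$ and $u\lessdot v$, in which only $b$ is black. Then $F_P$ is a sum over the maps with $r(a)\le r(b)<r(v)$ and $r(u)<r(v)$. Condition \eqref{eq:parity} says that $\tau(a)<\tau(b)<\tau(v)$ are odd, even and odd, and that $\tau(u)$ is odd or larger than $\tau(v)$. Hence
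\[
N_P=\sum_{i\le j<k}p_i\,q_j\,p_k\Bigl(\sum_{l\ge1}p_l+\sum_{l\ge k}q_l\Bigr).
\]
Note that the white element $u$ may carry a letter $q_l$.
\end{example}

\begin{remark}\label{rem:ranked}
Suppose that every cover of a bicolored poset joins two different colors, as in a ranked poset. A cover has a white top exactly when it has a black bottom, so $F_P=F_P^\circ$. If $\tau$ satisfies \eqref{eq:parity}, then $\bar\tau$ changes parity along every cover. It is therefore strictly increasing, which forces $\tau=\bar\tau$. So $N_P$ is the sum over the strictly increasing maps that are odd on $V_0$ and even on $V_1$. Writing $\tau=2r-1$ on $V_0$ and $\tau=2r$ on $V_1$ gives $N_P=N_P^\circ$.
\end{remark}

The next lemma is a form of the antipode formula for labeled posets of Malvenuto and Reutenauer \cite{MR}; see also \cite{Gri}. We include a proof.

\begin{lemma}\label{lem:enriched}
For every labeled poset $P$,
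\[
F_P(\X_m)=\sum_\phi(-1)^{|\phi|}\prod_{v\in V}x_{\phi(v)},
\]
where $\phi$ runs over the enriched $P$-partitions with values at most $2m+1$.
\end{lemma}

\begin{proof}
We use matrices indexed by the order ideals of $P$. The entry $(A,B)$ of $Z(x)$ is $x^{|B\setminus A|}$ if $A\subseteq B$ and $B\setminus A$ contains no strict cover, and is $0$ otherwise. Define $\bar Z(x)$ in the same way, with $-x$ in place of $x$ and ``weak'' in place of ``strict''.

Since $\Sym$ is free, there is an algebra morphism $\rho$ with $\rho(\sigma_x)=Z(x)$. The coefficient of $M_I$ in $F_P$ counts the chains of ideals from $\emptyset$ to $P$ whose successive differences have sizes $i_1,i_2,\dots$ and contain no strict cover. Thus $\langle F_P,H\rangle=\rho(H)_{\emptyset,P}$ for all $H\in\Sym$.

We claim that $\bar Z(x)=Z(x)^{-1}$. Let $A\subsetneq B$ and $D=B\setminus A$. The entry $(A,B)$ of $\bar Z(x)Z(x)$ is $x^{|D|}\sum_T(-1)^{|T|}$, where $T$ runs over the ideals of $D$ with no weak cover in $T$ and no strict cover in $D\setminus T$. These are exactly the subsets of $D$ that contain the bottom of every strict cover of $D$ and the top of no weak cover of $D$; such a subset is automatically an ideal. The element of $D$ with the smallest label is neither the bottom of a strict cover of $D$ nor the top of a weak one. Adding or removing it is a sign-reversing involution, and the claim follows.

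By \eqref{eq:eval}, $F_P(\X_m)$ is the entry $(\emptyset,P)$ of $\bar Z(x_1)Z(x_2)\cdots\bar Z(x_{2m+1})$. Expanding this product gives the stated sum.
\end{proof}

Substituting $x_j=y_j+\dots+y_{2m+1}$, we obtain
\begin{equation}\label{eq:coeff}
F_P(\X_m)=\sum_{\tau:V\to\{1,\dots,2m+1\}}c_P(\tau)\prod_{v\in V}y_{\tau(v)},
\qquad c_P(\tau)=\sum_{\phi\le\tau}(-1)^{|\phi|}.
\end{equation}
The last sum runs over the enriched $P$-partitions that are pointwise at most $\tau$.

Let $v$ be a maximal element of $P$ and let $Q=P\setminus\{v\}$. An enriched $Q$-partition $\phi$ extends to $P$ exactly by the values $\phi(v)\ge L(\phi)$, where $L(\phi)$ is the largest of the following numbers:
\begin{itemize}
\item the number $1$;
\item the least even integer $\ge\phi(u)$, for each weak cover $u\lessdot v$;
\item the least odd integer $\ge\phi(u)$, for each strict cover $u\lessdot v$.
\end{itemize}

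\begin{lemma}\label{lem:remove}
With these notations, let $t=\tau(v)$. Then
\begin{equation}\label{eq:remove}
c_P(\tau)=(-1)^t\sum_{\substack{\phi\le\tau|_Q\\ L(\phi)\le t,\ \ L(\phi)\equiv t\ (\mathrm{mod}\ 2)}}(-1)^{|\phi|}.
\end{equation}
\begin{enumerate}
\item[(a)] Suppose that $v$ is not mixed. Then $c_P(\tau)=0$, unless $v$ is white and $t$ is odd, or $v$ is black and $t$ is even. In these two cases $c_P(\tau)=(-1)^tc_Q(\tau')$, where $\tau'(u)=\min(\tau(u),t)$ for $u<_Pv$ and $\tau'(u)=\tau(u)$ for the other $u\in Q$.
\item[(b)] If $v$ is mixed, then $L$ takes both even and odd values.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum_{j=L}^t(-1)^j$ equals $(-1)^t$ if $L\le t$ and $L\equiv t\pmod 2$, and is $0$ otherwise. Summing over $\phi(v)$ first gives \eqref{eq:remove}.

(a) Here $L(\phi)$ is always odd if $v$ is white, and always even if $v$ is black. It is the least positive integer of that parity which is at least $\phi(u)$ for all $u<_Pv$. So the sum is empty if $t$ has the other parity. If $t$ has the same parity, then $L(\phi)\le t$ just means that $\phi(u)\le t$ for all $u<_Pv$.

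(b) Let $u$ be a lower cover of $v$. The lower covers form an antichain, so $u$ comes last among them in some linear extension $\pi$ of $Q$. Put $\phi(\pi_i)=2i$. Then $L(\phi)=\phi(u)$ if $u\lessdot v$ is weak, and $L(\phi)=\phi(u)+1$ if it is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:coeff}, it suffices to show that, for bicolored $P$,
\begin{equation}\label{eq:zeroone}
c_P(\tau)=\begin{cases}(-1)^{|V_0|}&\text{if $\tau$ satisfies \eqref{eq:parity},}\\0&\text{otherwise.}\end{cases}
\end{equation}
We use induction on $|V|$, the empty poset being trivial. Choose a maximal element $v$. The poset $Q=P\setminus\{v\}$ is again bicolored.

Since $\bar\tau(v)=\tau(v)$, Lemma~\ref{lem:remove}(a) gives $c_P(\tau)=0$ if \eqref{eq:parity} fails at $v$. Otherwise $c_P(\tau)=\pm c_Q(\tau')$, with a minus sign exactly when $v$ is white. Finally, for each $u\in Q$, the minimum of $\tau'$ on $\{w\in Q:w\ge_Pu\}$ is $\bar\tau(u)$. Hence $\tau'$ satisfies \eqref{eq:parity} on $Q$ if and only if $\tau$ satisfies it at all elements other than $v$. This proves \eqref{eq:zeroone}.
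\end{proof}

\section{Limits of the theorem}\label{sec:limits}

\subsection{Other labelings}

\begin{proof}[Proof of Theorem~\ref{thm:labeled}]
We have $F_P=\sum_\pi F_\pi$. The white elements of a chain $\pi$ are its first element and those following a descent. So \eqref{eq:general} follows from Theorem~\ref{thm:main}.

If $P$ has no mixed element, neither has $P_{v,k}$, so (i) implies (ii) by Theorem~\ref{thm:main}. Clearly (ii) implies (iii).

Now let $v$ be mixed. Put $Q=\{u:u<_Pv\}$ and define $L$ as above for the poset $Q\cup\{v\}$. By Lemma~\ref{lem:remove}(b), we can fix $m$ such that $L$ takes an even value and an odd value, both at most $2m+1$. For $\ell\le2m+1$, set
\[
g_\ell=\sum_{L(\phi)=\ell}(-1)^{|\phi|}\prod_{u\in Q}x_{\phi(u)},
\qquad s_\ell=y_\ell+y_{\ell+2}+y_{\ell+4}+\cdots,
\]
where $\phi$ runs over enriched $Q$-partitions and indices stop at $2m+1$. The sign of a term of $g_\ell$ is determined by its monomial in the $x_j$. Hence $g_\ell\ne0$ whenever $L$ takes the value $\ell$.

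Given $\phi$, the $k$ copies of $v$ take their values independently between $L(\phi)$ and $2m+1$. Since $\sum_{j=\ell}^{2m+1}(-1)^jx_j=(-1)^\ell s_\ell$, Lemma~\ref{lem:enriched} yields
\begin{equation}\label{eq:twins}
F_{P_{v,k}}(\X_m)=\sum_{\ell=1}^{2m+1}(-1)^{k\ell}\,g_\ell\,s_\ell^{\,k}.
\end{equation}

Let $\ell_0$ and $\ell_1$ be the least even and the least odd index with $g_\ell\ne0$. The forms $s_{\ell_0}$ and $s_{\ell_1}$ involve disjoint sets of variables. For $i=0,1$, the inequality $s_{\ell_i}>s_{\ell_{1-i}}$ therefore defines a nonempty open cone in the positive orthant. This cone contains an integer point $y^{(i)}$ at which $g_{\ell_i}$ does not vanish.

At $y^{(i)}$, the number $s_{\ell_i}$ is strictly larger than every other $s_\ell$ occurring in \eqref{eq:twins}, because $s_\ell>s_{\ell+2}$. So for large $k$, the value of \eqref{eq:twins} at $y^{(i)}$ has the sign of $(-1)^{ki}g_{\ell_i}(y^{(i)})$. For all large $k$ of one parity, these two signs are opposite. Thus (iii) fails.
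\end{proof}

\begin{example}\label{ex:mixed}
Let $P=\{u,w,v\}$, with $u\lessdot v$ weak and $w\lessdot v$ strict. Formula \eqref{eq:twins} also holds for $m=1$, where it gives
\[
F_{P_{v,k}}(\X_1)=p_1q_1\bigl((p_1+q_1+p_2)\,q_1^{k-1}-(-p_2)^k\bigr).
\]
For $k=2$, a poset with four elements, both signs occur.
\end{example}

\begin{remark}
An individual poset with a mixed element may still give a positive polynomial. In Example~\ref{ex:mixed}, $F_P=h_1h_2-h_3$, where $h_d$ is the series of the weak chain on $d$ elements. By Theorem~\ref{thm:main}, both $(h_1h_2)(\X_m)$ and $-h_3(\X_m)$ have nonnegative coefficients. So the duplication in Theorem~\ref{thm:labeled} cannot be omitted. We do not classify these individual cases. In particular, we do not know whether every skew Schur function evaluated on $\X_m$ has coefficients of a single sign.
\end{remark}

\subsection{The original two-alphabet series}

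\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
The condition is sufficient by Theorem~\ref{thm:main} and Remark~\ref{rem:ranked}.

For necessity, take $m=n=|V|$. Setting $y_j=0$, with $j\le 2m$, makes $x_j=x_{j+1}$, so two adjacent factors of \eqref{eq:eval} cancel. Then $G(\X_m)$ depends on $y_{j-1}$ and $y_{j+1}$ only through their sum if $j>1$, and does not depend on $y_2$ if $j=1$. These are the functional equations of \cite{AFNT}.

If a minimal element is black, a linear extension starting with it gives a monomial of $N_P^\circ$ containing $q_1$ but not $p_1$. This contradicts the case $j=1$.

Suppose that $u\lessdot v$ have the same color. Choose a linear extension in which they occupy consecutive positions $i$ and $i+1$. Let $z_l$ be $p_l$ or $q_l$ according to the color in position $l$, and let $\mu=\prod_{l\ne i,i+1}z_l$. Take $j=2i$ if $u,v$ are white and $j=2i+1$ if they are black. The functional equation says that the coefficient of $z_iz_{i+1}\mu$ in $N^\circ_P$ is twice that of $z_i^2\mu$.

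Consider all order-preserving maps $r$ of weight $z_i^2\mu$. Let $\alpha$ count those for which the two elements sent to $i$ are incomparable, and let $\beta$ count the others. Then $\beta\ge1$. The coefficient of $z_iz_{i+1}\mu$ is $2\alpha+\beta$. That of $z_i^2\mu$ is $\alpha+\beta$ in the white case and $\alpha$ in the black case. Both cases give a contradiction.
\end{proof}

The posets in (b) and (c) contain an antichain $\{1,2,3\}$. We group the maps $r$ according to the sorted values $i_1\le i_2\le i_3$ that they take on it. Such a group is enumerated by the six permutations $\pi$, with $r(\pi_j)=i_j$. Each map is counted $e$ times, where $e$ is the number of permutations fixing $(i_1,i_2,i_3)$. We write $12$ for the set $\{1,2\}$, and so on.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Both posets have minimal elements $1,2,3,a$, and a black element $b$ covering only $a$. They have one black maximal element, covering a subset of $\{1,2,3\}$, and four white maximal elements, each covering $b$ and a subset of $\{1,2,3\}$. The subsets are:
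\[
\begin{array}{c|c|c}
&\text{black}&\text{white}\\\hline
P&23&1,\ 12,\ 13,\ 23\\
P'&12&1,\ 13,\ 23,\ 23
\end{array}
\]
These colors are those given by height. Fix $r(a)\le r(b)$ and $i_1\le i_2\le i_3$, and put
\[
s_j=\sum_{i\ge i_j}q_i,\qquad t_j=\sum_{i\ge\max(i_j,\,r(b)+1)}p_i .
\]
Summing over the value of a maximal element gives $s_j$ if it is black and $t_j$ if it is white, where $j$ is the last position of its subset in $\pi$. After division by $t_3^2$, the products of the five factors are:
\[
\begin{array}{c|cccccc}
\pi&123&132&213&231&312&321\\\hline
P&s_3t_1t_2&s_3t_1t_2&s_3t_2^2&s_2t_2t_3&s_3t_2^2&s_2t_2t_3\\
P'&s_2t_1t_3&s_3t_1t_2&s_2t_2t_3&s_3t_2^2&s_3t_2^2&s_3t_2^2
\end{array}
\]
Therefore
\[
N_P^\circ-N_{P'}^\circ=\sum_{\substack{r(a)\le r(b)\\ i_1\le i_2\le i_3}}
\frac{p_{r(a)}q_{r(b)}p_{i_1}p_{i_2}p_{i_3}}{e}\;t_3^2\,(t_1-t_2)(s_3t_2-s_2t_3).
\]
If $i_2\le r(b)+1$, then $t_1=t_2$. Otherwise, setting $p_i=q_i=x_i$ gives $s_2=t_2$ and $s_3=t_3$. Under this specialization every term vanishes, so $F_P^\circ=F_{P'}^\circ$.

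Now set $p_1,\dots,p_4,q_1,q_4$ to $1$ and all other variables to $0$. A nonzero term has $2<i_2\le i_3\le4$, hence $s_2=s_3=1$. It is then a positive multiple of $t_3^2(t_1-t_2)(t_2-t_3)\ge0$. The term with $r(a)=r(b)=1$ and $(i_1,i_2,i_3)=(2,3,4)$ is positive. So $N_P^\circ\ne N_{P'}^\circ$.
\end{proof}

\subsection{Three alphabets}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(c)]
The elements of height $1$ are $1,2,3$. Both posets have four minimal elements, covered by the sets $3,13,12,12$. The four elements of height $2$ cover the sets $2,12,13,13$ in $P$, and the sets $3,23,12,12$ in $P'$.

Use the alphabets $p,q,p'$ for the heights $0,1,2$, and put
\[
s_j=\sum_{i\le i_j}p_i,\qquad t_j=\sum_{i>i_j}p'_i .
\]
A minimal element contributes $s_j$, where $j$ is the first position of its set in $\pi$. An element of height $2$ contributes $t_j$, where $j$ is the last position of its set. After division by $s_1^2t_3^2$, the products are:
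\[
\begin{array}{c|cccccc}
\pi&123&132&213&231&312&321\\\hline
P&s_1s_3t_2^2&s_1s_2t_2^2&s_2s_3t_1t_2&s_2^2t_1t_3&s_2^2t_2^2&s_2^2t_2t_3\\
P'&s_1s_3t_2^2&s_1s_2t_2t_3&s_2s_3t_2^2&s_2^2t_2^2&s_2^2t_1t_3&s_2^2t_1t_2
\end{array}
\]
The difference of the two three-alphabet series is thus
\[
\sum_{i_1\le i_2\le i_3}\frac{q_{i_1}q_{i_2}q_{i_3}}{e}\;s_1^2s_2t_2t_3^2\,
\bigl[(s_3-s_2)(t_1-t_2)-(s_2-s_1)(t_2-t_3)\bigr].
\]
If $p'=p$, then $t_1-t_2=s_2-s_1$ and $t_2-t_3=s_3-s_2$, so every bracket vanishes. Hence $N_P^\circ=N^\circ_{P'}$, and in particular $F_P^\circ=F_{P'}^\circ$. With independent alphabets, the bracket in the coefficient of $q_1q_2q_3$ is $p_3p'_2-p_2p'_3\ne0$.
\end{proof}

\section{Noncommutative generalization}\label{sec:NC}

\subsection{The main theorem in noncommuting variables}

Let $V=\{1,\dots,n\}$, let the $y_j$ be noncommuting, and put $a_j=y_j+\dots+y_{2m+1}$. Define $\mathbf F_P$ and $\mathbf N_P$ like $F_P$ and $N_P$, with noncommuting variables and the factors ordered by $v=1,\dots,n$. The series $\mathbf N_P$ is restricted to $y_1,\dots,y_{2m+1}$. For a labeled poset, set
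\[
\mathbf E_P=\sum_\phi(-1)^{|\phi|}a_{\phi(1)}\cdots a_{\phi(n)}
=\sum_\tau c_P(\tau)\,y_{\tau(1)}\cdots y_{\tau(n)},
\]
where $\phi$ and $\tau$ are as in Lemma~\ref{lem:enriched} and \eqref{eq:coeff}. Remark~\ref{rem:Am} will identify $\mathbf E_P$ with the evaluation of $\mathbf F_P$ on the virtual alphabet $\A_m$ of \cite{AFNT,Long}. In this setting a single duplication already detects a mixed element.

\begin{theorem}\label{thm:NC}
Let $P$ be a labeled poset.
\begin{enumerate}
\item[(a)] If $P$ has no mixed element, then $\mathbf E_P=(-1)^{|V_0|}\mathbf N_P$.
\item[(b)] Otherwise, let $v$ be maximal among the mixed elements, and let $P^+$ be obtained by adding a copy $v'$ of $v$ with the same upper and lower covers. For large $m$, at least one of $\mathbf E_P$ and $\mathbf E_{P^+}$ has coefficients of both signs.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \eqref{eq:zeroone}.

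For (b), let $R=\{w:w>_Pv\}$. Then $v$ is maximal in $P'=P\setminus R$; put $Q=P'\setminus\{v\}$. Fix $i\in\{0,1\}$. By Lemma~\ref{lem:remove}(b), there are enriched $Q$-partitions $\phi$ with $L(\phi)\equiv i\pmod2$. Choose a pointwise minimal one, and define $\tau_i=\phi$ on $Q$ and $\tau_i(v)=\tau_i(v')=L(\phi)$.

The sum \eqref{eq:remove} for $c_{P'}(\tau_i)$ has a single term, so $c_{P'}(\tau_i)\ne0$. Adjoining $v'$ replaces the sum over the value at $v$, which is $0$ or $(-1)^i$, by its square. Hence $c_{P'\cup\{v'\}}(\tau_i)=(-1)^ic_{P'}(\tau_i)$.

No element of $R$ is mixed, in $P$ or in $P^+$. Extend $\tau_i$ to $R$ by increasing values, larger than all the previous ones, odd on white elements and even on black ones. Remove the elements of $R$ from the top, using Lemma~\ref{lem:remove}(a). This leaves the other values unchanged and produces the same sign in $P$ and in $P^+$. Thus
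\[
c_{P^+}(\tau_i)=(-1)^ic_P(\tau_i)\ne0\qquad(i=0,1).
\]
If $c_P(\tau_0)$ and $c_P(\tau_1)$ have the same sign, then $c_{P^+}(\tau_0)$ and $c_{P^+}(\tau_1)$ do not.
\end{proof}

\subsection{Expansion in the Luoto basis}

For a set composition $K=(K_0,\dots,K_{\ell-1})$ of $V$, let $P_K$ be the ranked poset in which every element of $K_{i+1}$ covers every element of $K_i$. It has $w(K)=|K_0|+|K_2|+\cdots$ white elements. The series $\mathbf F_{P_K}$ form the noncommutative Luoto basis of $\mathbf{WQSym}$ \cite[Section 5.2]{AFNT}.

Say that $K$ is \emph{adapted} to a bicolored poset $P$ if, for each $v$, the first block meeting $\{u:u\ge_Pv\}$ has even index exactly when $v$ is white.

\begin{proposition}\label{prop:Luoto}
For every bicolored poset $P$,
\[
\mathbf N_P=\sum_{K\text{ adapted}}\mathbf N_{P_K},\qquad
\mathbf F_P=\sum_{K\text{ adapted}}(-1)^{|V_0|+w(K)}\,\mathbf F_{P_K}.
\]
\end{proposition}

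\begin{proof}
Let $\tau$ be a map whose smallest value is odd. List its values increasingly and cut the list into maximal runs of constant parity. The preimages of the runs form a set composition $K(\tau)$. By Remark~\ref{rem:ranked}, $\mathbf N_{P_K}$ is the sum over the maps with $K(\tau)=K$.

A map satisfying \eqref{eq:parity} has an odd smallest value, since that value is $\bar\tau(v)$ for some minimal $v$. Moreover, each $\bar\tau(v)$ is attained on the first block of $K(\tau)$ meeting $\{u:u\ge_Pv\}$. So $\tau$ satisfies \eqref{eq:parity} exactly when $K(\tau)$ is adapted. This is the first formula.

Now set $a_1=a_3=\dots=a_{2m+1}=0$. Enriched $P$-partitions with even values are ordinary $P$-partitions, so $\mathbf E_P$ becomes $\mathbf F_P(a_2,a_4,\dots,a_{2m})$. Applying Theorem~\ref{thm:NC}(a) to $P$ and to each $P_K$, for all $m$, gives the second formula.
\end{proof}

For ranked $P$, an adapted $K$ has $w(K)=|V_0|$, and we recover the nonnegative expansion of \cite[Proposition 5.5]{AFNT}. For chains, letting the variables commute gives an explicit expansion of every fundamental quasi-symmetric function. For instance, the weak chain $1<2<3$ has two adapted compositions, and its series is $\mathbf F_{P_{1|23}}-\mathbf F_{P_{1|3|2}}$.

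\begin{remark}\label{rem:Am}
The map $\mathbf G\mapsto\mathbf G(\A_m)$ of \cite{AFNT,Long} is linear, and it sends $\mathbf F_{P_K}$ to $(-1)^{w(K)}\mathbf N_{P_K}$ by \cite[Theorem 5.2]{AFNT}. Proposition~\ref{prop:Luoto} therefore gives $\mathbf F_P(\A_m)=(-1)^{|V_0|}\mathbf N_P=\mathbf E_P$ for every bicolored poset. Summing over linear extensions, $\mathbf F_P(\A_m)=\mathbf E_P$ for every labeled poset.
\end{remark}

\end{document}
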